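\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Free boundaries of almost-minimizers]{Free boundary regularity of almost-minimizers in one-phase problems with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
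The free boundary of a scalar almost minimizer of
$$\cF(v;\Omega)=\int_\Omega\varphi(x,|\nabla v|)+\lambda\chi_{\{v>0\}}\dx ,$$
where $\varphi$ is a generalized Orlicz function with a H\"older modulus in $x$, is shown to be a $C^{1,\alpha}$ hypersurface outside a closed set of codimension strictly larger than two. In the plane there are no singular points. The same holds for Lipschitz almost minimizers of anisotropic energies. The second derivatives of the integrand need not be continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

This paper studies the free boundary $\Gamma(u):=\partial\{u>0\}\cap\Omega$ of a nonnegative almost minimizer $u$ of
\begin{equation}\label{eq:model}
\cF(v;\Omega):=\int_\Omega\varphi(x,|\nabla v|)+\lambda\chi_{\{v>0\}}\dx .
\end{equation}
Here $\varphi$ is a generalized Orlicz function, such as $a(x)\varphi(t)$, $t^{p(x)}$ or $t^p+a(x)t^q$. Leone, Scilla, Solombrino and Verde \cite{LSSV} proved that $u$ is locally Lipschitz. In the program of Alt and Caffarelli \cite{AC} this is the first of three steps. The second is to show that flat free boundaries are smooth, and the third is to bound the set of points where the free boundary never becomes flat. We carry out these two steps.

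For minimizers with $\varphi=t^2$ the picture is complete. Flat free boundaries are smooth \cite{AC,DeS}. The monotonicity formula of Weiss \cite{W}, together with the classification of minimizing cones \cite{CJK,JS,OAI}, shows that the singular set has codimension at least seven, and this is sharp \cite{DJ}. Almost minimizers of the quadratic energy were treated by David, Engelstein and Toro \cite{DT,DET} and by De Silva and Savin \cite{DS}.

Much less is known for other energies, where the Weiss formula is in general not available. For minimizers, smoothness outside an $\cH^{d-1}$-null set was proved for quasilinear equations in \cite{ACF}, for the $p$-Laplacian in \cite{DP05}, and in Orlicz spaces in \cite{MW}. Full regularity in the plane was obtained under restrictions on the growth function; see \cite{DP06,BR}.

The strongest result so far is due to De Rosa, Neumayer and Yu \cite{DNY}. They show that the singular set of a \emph{minimizer} has codimension larger than two in two autonomous cases: the $p$-Laplacian, and uniformly convex integrands with bounded Hessian that are $C^{2,\alpha}$ on an annulus. Their proof uses the stability inequality on a smooth free boundary and a continuity method in the space of integrands.

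For \emph{almost} minimizers of non-quadratic energies, the results we know of concern Lipschitz continuity \cite{DFFV,BFS,LSSV}. We are not aware of a regularity theorem for their free boundaries, even when $\varphi=t^p$.

\medskip
\noindent\emph{Description of our result.} We prove both the regularity of flat free boundaries and the codimension bound for almost minimizers of \eqref{eq:model}. There are two obstacles. An almost minimizer satisfies no equation and no stability inequality. Moreover, $\varphi_t(x,\cdot)$ is only locally Lipschitz, so even the frozen functionals need not have a second variation. We therefore work with energy comparisons alone, in the following steps.
\begin{itemize}
\item Up to a null Lagrangian, the energy measures the deviation of $\nabla u$ from the gradient of a half-space solution, on $\{u>0\}$ only. A truncation argument in the manner of De Giorgi and Stampacchia then turns $L^1$ closeness to a profile into a uniform bound on $u$ and on its free boundary.
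\item This gives an improvement of flatness. The iteration is that of \cite{DeS,DS}, but the limit problem is a \emph{nonlinear} conormal problem, identified by inner variations.
\item If $v$ is an entire minimizer, the maximum of $v$ and a localized translate of $v$ by $h$ has excess energy $O(|h|^2)$. This device comes from the theory of nonlocal minimal surfaces \cite{SV,CSV}. We show that every singular point uses up an amount of excess of order $r^d$, on average over translations of size $r$. The proof needs no strong comparison principle, which is not known for degenerate equations.
\item Counting singular points gives codimension two, and compactness improves the exponent. An improvement of this kind for anisotropic minimal surfaces goes back to Almgren and White; see the introduction of \cite{DNY}.
\end{itemize}

We now state the assumptions, which are taken from \cite{HO,LSSV}. Let $\Omega\subset\R^d$, $d\ge2$, be bounded and open, and let $\lambda>0$ and $1<p\le q$. We assume that $\varphi(x,\cdot)\in C^1([0,\infty))$, that $\varphi(x,0)=0$, and that:
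\begin{itemize}
\item[(A0)] $L^{-1}\le\varphi_t(x,1)\le L$;
\item[(inc)] $t\mapsto\varphi_t(x,t)/t^{p-1}$ is nondecreasing;
\item[(dec)] $t\mapsto\varphi_t(x,t)/t^{q-1}$ is nonincreasing;
\item[(VA1)] for every ball $B_r\subset\Omega$ we have $\varphi^+(t)\le(1+\omega(r))\varphi^-(t)$ whenever $\omega(r)\le\varphi^-(t)\le|B_r|^{-1}$.
\end{itemize}
Here $\varphi^\pm(t)$ are the supremum and the infimum of $\varphi(\cdot,t)$ on $B_r$, and $\omega$ is a modulus of continuity with values in $[0,1]$. We require
\begin{equation}\label{eq:omega}
\omega(r)\le c\,r^\theta\qquad\text{for some }\theta\in(0,1),
\end{equation}
which is the condition used for the gradient estimates in \cite{LSSV}.

\begin{definition}\label{def:am}
A nonnegative function $u$ of locally finite energy is an \emph{almost minimizer} of $\cF$, with constant $\kappa$ and exponent $\beta>0$, if
$$\cF(u;B_r(x_0))\le(1+\kappa r^\beta)\,\cF(v;B_r(x_0))$$
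whenever $B_r(x_0)\Subset\Omega$ and $v\ge0$ has the same boundary values as $u$.
\end{definition}

\begin{theorem}[Regularity of the free boundary]\label{T1}
Let $\varphi$ satisfy {\rm(A0), (inc), (dec), (VA1)} and \eqref{eq:omega}, and let $u$ be an almost minimizer of \eqref{eq:model}. There are $\alpha=\alpha(d,p,q,\beta,\theta)>0$, $\eta=\eta(d,p,q)\in(0,1)$ and a relatively closed set $\Sing(u)\subset\Gamma(u)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Near each $y\in\Gamma(u)\setminus\Sing(u)$, the free boundary is a $C^{1,\alpha}$ hypersurface, with $u>0$ on one side and $u=0$ on the other. Moreover
$$u(x)=(\xi_y\cdot(x-y))_++O(|x-y|^{1+\alpha}),\qquad |\xi_y|\varphi_t(y,|\xi_y|)-\varphi(y,|\xi_y|)=\lambda .$$
\item If $d=2$, then $\Sing(u)=\emptyset$. If $d\ge3$, then $\cH^{d-2-\eta}(\Sing(u))=0$, and for every compact $K\subset\Omega$ there is $C$ such that
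$$\big|\{x:\dist(x,\Sing(u)\cap K)<r\}\big|\le Cr^{2+\eta}\qquad\text{for all }r\in(0,1).$$
\item $\Gamma(u)$ has locally finite $\cH^{d-1}$-measure.
\end{enumerate}
\end{theorem}

Rotation invariance enters only through the Lipschitz estimate of \cite{LSSV}. We deduce Theorem~\ref{T1} from a more general statement.

\begin{definition}\label{def:class}
Given $1<p\le q$ and $\Lambda\ge1$, the class $\cC$ consists of the functions $F\in C^1(\R^d)\cap C^{1,1}_{\rm loc}(\R^d\setminus\{0\})$ with $F(0)=0$, $DF(0)=0$ and
$$\Lambda^{-1}\frac{g(|\xi|)}{|\xi|}\,I\le D^2F(\xi)\le\Lambda\frac{g(|\xi|)}{|\xi|}\,I\qquad\text{for a.e. }\xi .$$
Here $g$ may depend on $F$, and is such that $g(1)=1$, $g(t)/t^{p-1}$ is nondecreasing and $g(t)/t^{q-1}$ is nonincreasing. We set
$$G_F(\xi):=DF(\xi)\cdot\xi-F(\xi),\qquad \Sigma_F:=\{G_F=1\}.$$
\end{definition}

\begin{theorem}[Anisotropic energies]\label{T2}
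Let $F(x,\cdot)\in\cC$ for all $x\in\Omega$, and assume that for some $\theta,N,C_0>0$
\begin{equation}\label{eq:holder}
|F(x,\xi)-F(y,\xi)|\le C_0|x-y|^\theta(1+|\xi|)^N .
\end{equation}
Let $u$ be a locally Lipschitz almost minimizer of $\int F(x,\nabla v)+\chi_{\{v>0\}}\dx$. Then {\rm(i)--(iii)} hold, with the condition on $\xi_y$ replaced by $\xi_y\in\Sigma_{F(y,\cdot)}$. The exponent $\eta$ depends only on $d,p,q,\Lambda$, while $\alpha$ depends also on $\beta,\theta,N$.
\end{theorem}

The class $\cC$ contains both classes of integrands treated in \cite{DNY}. Thus Theorem~\ref{T2} gives a different proof of their bounds on the singular set, and removes the $C^{2,\alpha}$ assumption. Theorem~\ref{T1} also settles the planar problem for minimizers in the whole Orlicz class of \cite{MW}.

An anisotropic singular minimizer in $\R^3$ is announced in \cite{DNY}. In view of it, Theorem~\ref{T2} is optimal among integer dimensions. Our $\eta$ is not explicit. In particular we do not improve the dimension bound of \cite{DNY} for minimizers of the $p$-Laplacian, and we do not decide whether these can be singular in $\R^3$.

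\medskip
\emph{Outline of the paper.} Section~\ref{sec:prel} fixes the notation, freezes the integrand and collects some technical lemmas. Section~\ref{sec:auto} contains the basic estimates for autonomous problems. The comparison estimate is proved in Section~\ref{sec:comp}, and the regularity of flat free boundaries in Section~\ref{sec:flat}. Section~\ref{sec:sing} bounds the singular set of entire minimizers, and Section~\ref{sec:proof} completes the proofs. Appendix~\ref{app} treats the limit conormal problem.

\section{Basic notation and preliminaries}\label{sec:prel}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_d>0\}$, and $|E|$ for Lebesgue measure. We set $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$ and
$$u_{y,r}(x):=u(y+rx)/r .$$
A constant is \emph{universal} if it depends only on $d,p,q,\Lambda$. The symbols $\lesssim$ and $\sim$ denote inequality and equivalence up to constants. A \emph{competitor} for $u$ in a ball $B$ is a Lipschitz function $v\ge0$ such that $v-u$ has compact support in $B$. We use no other comparison functions.

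\subsection{The class of integrands}
The following facts are obtained by integrating the Hessian bounds along segments. Each $F\in\cC$ is strictly convex, with $F(\xi)\sim|\xi|g(|\xi|)$ and $|DF(\xi)|\lesssim g(|\xi|)$. The class $\cC$ is compact in $C^1_{\rm loc}(\R^d)$. For every unit vector $e$,
\begin{equation}\label{eq:G}
\frac{\mathrm d}{\mathrm dt}G_F(te)\sim g(t).
\end{equation}
Hence $\Sigma_F$ meets each ray from the origin exactly once, and lies in a universal annulus. Finally, if $M^{-1}\le|\xi_0|\le M$ and $|\xi|\le M$, then
\begin{equation}\label{eq:breg}
F(\xi)-F(\xi_0)-DF(\xi_0)\cdot(\xi-\xi_0)\sim|\xi-\xi_0|^2,\qquad |DF(\xi)-DF(\xi_0)|\lesssim|\xi-\xi_0|,
\end{equation}
with constants that depend also on $M$.

\subsection{Frozen functionals}
For $F\in\cC$ let
$$J_F(v;B):=\int_BF(\nabla v)+\chi_{\{v>0\}}\dx .$$

\begin{definition}
Let $M\ge1$ and $\sigma\in[0,1)$. We write $u\in\cA_F(M,\sigma;D)$ if $u\ge0$, $|\nabla u|\le M$ in $D$, and
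$$J_F(u;B)\le J_F(v;B)+\sigma|B|$$
for every ball $B\Subset D$ and every competitor $v$ in $B$ with $\sigma|\nabla v|\le1$. If $\sigma=0$ we call $u$ a \emph{minimizer}.
\end{definition}

These classes increase with $\sigma$ and are invariant under the rescaling $u\mapsto u_{y,r}$.

\begin{lemma}\label{lem:freeze}
Let $u$ be as in Theorem~\ref{T2}, and let $\gamma:=\min\{\beta,\theta\}/(2+\max\{q,N\})$. For every compact $K\subset\Omega$ there are $M$ and $r_0>0$ such that
$$u\in\cA_{F(y,\cdot)}(M,r^\gamma;B_r(y))\qquad\text{for all }y\in K,\ r\le r_0 .$$
\end{lemma}

\begin{proof}
Let $M$ bound $|\nabla u|$ near $K$. Let $v$ be a competitor in $B\Subset B_r(y)$ with $|\nabla v|\le r^{-\gamma}$. By \eqref{eq:holder}, replacing $F(x,\cdot)$ with $F(y,\cdot)$ changes the energies of $u$ and $v$ by at most $Cr^{\theta-N\gamma}|B|$. The error in Definition~\ref{def:am} is at most $Cr^{\beta-q\gamma}|B|$. The total is at most $Cr^{2\gamma}|B|$, which is less than $r^\gamma|B|$ for small $r$.
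\end{proof}

A point $y\in\Gamma(u)$ is \emph{regular} if $u_{y,r}\to(\xi\cdot x)_+$ locally uniformly as $r\to0$, for some $\xi\in\Sigma_{F(y,\cdot)}$. The other points of $\Gamma(u)$ form the set $\Sing(u)$. We use the same terms for minimizers of $J_F$.

\subsection{Some technical lemmas}
The \emph{deficit} of a Lipschitz function $v\ge0$ in a ball $B$ is
$$\cD_F(v;B):=J_F(v;B)-\inf\{J_F(w;B):\ w\text{ is a competitor for $v$ in }B\}.$$
If $B^1,\dots,B^n$ are disjoint balls contained in $B$, competitors in the $B^i$ can be glued. Therefore
\begin{equation}\label{eq:super}
\sum_i\cD_F(v;B^i)\le\cD_F(v;B).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $F_k\to F$ in $\cC$, and let $v_k\to v$ uniformly in a ball $B$, with $v_k\ge0$ and $|\nabla v_k|\le M$. Then
$$\cD_F(v;B)\le\liminf_{k\to\infty}\cD_{F_k}(v_k;B).$$
If in addition $v_k\in\cA_{F_k}(M,\sigma_k;B)$ with $\sigma_k\to0$, then $v$ is a minimizer in $B$.
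\end{lemma}

\begin{proof}
Let $w$ be a competitor for $v$, and let $B'\Subset B$ be a ball containing the support of $w-v$. Choose $\zeta\in C_c^\infty(B;[0,1])$ with $\zeta=1$ on $B'$. Then $w_k:=\zeta w+(1-\zeta)v_k$ is a competitor for $v_k$, and $|\nabla w_k|\le M+o(1)$ on $B\setminus B'$. Hence
$$\limsup_kJ_{F_k}(w_k;B)\le J_F(w;B)+C(M)|B\setminus B'| .$$
By convexity and Fatou's lemma, $J_F(v;B)\le\liminf_kJ_{F_k}(v_k;B)$. The gradients of the $w_k$ are uniformly bounded, so both claims follow on letting $B'\uparrow B$.
\end{proof}

For a Lipschitz vector field $X$ with compact support, define the inner variation
$$\delta J_F(u)[X]:=\int_{\{u>0\}}(F(\nabla u)+1)\dv X-\nabla u\cdot\big(DX\,DF(\nabla u)\big)\dx .$$

\begin{lemma}\label{lem:inner}
Let $|\nabla u|\le M$, let $X$ be compactly supported in a ball $B$ with $\|DX\|_\infty$ small, and set $u^X:=u\circ(\mathrm{id}+X)^{-1}$. Then
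\begin{equation}\label{eq:inner}
\big|J_F(u^X;B)-J_F(u;B)-\delta J_F(u)[X]\big|\le C(M)\int|DX|^2\dx .
\end{equation}
If $u\in\cA_F(M,\sigma;B_1)$ and $\sigma$ is small depending on $M$, then every Lipschitz $X$ compactly supported in $B_1$ satisfies
\begin{equation}\label{eq:stat}
|\delta J_F(u)[X]|\le C(M)\sqrt\sigma\,\|DX\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
A change of variables gives
$$J_F(u^X;B)=\int_{B\cap\{u>0\}}\big(F((I+DX)^{-T}\nabla u)+1\big)\det(I+DX)\dx .$$
Near the identity matrix, the second derivatives of $A\mapsto F(A\xi)$ are bounded by $C|\xi|g(|\xi|)$. Taylor's formula then gives \eqref{eq:inner}. For \eqref{eq:stat}, test with $u^{\pm tX}$, where $t\|DX\|_\infty=\sqrt\sigma$; if $\sigma=0$, let $t\to0$.
\end{proof}

In particular, if $\xi\ne0$ and $(\xi\cdot x)_+$ is a minimizer, then \eqref{eq:stat} and the divergence theorem give $\xi\in\Sigma_F$.

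\section{Regularity of the free boundary of almost minimizers}

\subsection{Regularity estimates for autonomous problems}\label{sec:auto}
We use the following results of Lieberman \cite{Lie} for the equation $\dv DF(\nabla v)=0$ with $F\in\cC$. All constants are universal.
\begin{itemize}
\item[(L1)] A nonnegative weak subsolution in $B_1$ satisfies $\sup_{B_{1/4}}v\le C\int_{B_{1/2}}v\dx$.
\item[(L2)] Nonnegative weak solutions satisfy the Harnack inequality.
\item[(L3)] Weak solutions are $C^1$. If $|\nabla v|\le1$ in $B_1$, then $\nabla v$ has a universal H\"older modulus in $B_{1/2}$.
\end{itemize}
In \cite{Lie} the data are differentiable away from the origin, but the constants depend only on the structure bounds. The general case follows by averaging $F(A\xi)$ over matrices $A$ near the identity, smoothing $g$ in the same way, and using uniqueness for the Dirichlet problem.

A minimizer $v$ of $J_F$ is a weak solution in $\{v>0\}$. Comparison with $(v-t\phi)_+$, for $\phi\ge0$ and small $t>0$, shows that it is a weak subsolution in its whole domain.

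\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
There are a universal $c_0>0$ and $\sigma_0(M)>0$ such that, if $u\in\cA_F(M,\sigma_0;B_r(y))$ and $u\le c_0r$ in $B_r(y)$, then $u=0$ in $B_{r/2}(y)$.
\end{lemma}

\begin{proof}
First let $u$ be a minimizer in $B_1$ with $u\le c_1\le1$. Comparison with $u\wedge c_1(8|x|-4)_+$ gives
$$|\{u>0\}\cap B_{1/2}|\le C\sup_{|\xi|\le8c_1}F(\xi)\le Cc_1^p .$$
By (L1), $\sup_{B_{1/4}}u\le Cc_1^{1+p}$. We fix $c_1$ so small that this is at most $c_1/8$.

By Lemma~\ref{lem:compact} there is $\sigma_0(M)$ such that $u\in\cA_F(M,\sigma_0;B_1)$ and $u\le c_1$ imply $u\le c_1/4$ in $B_{1/4}$. This statement is scale invariant, and iterating it gives $u(0)=0$. Apply this at every point of $B_{r/2}(y)$, with $c_0=c_1/2$.
\end{proof}

We record a consequence. Let $u\in\cA_F(M,\sigma_0;B_1)$, let $\psi$ be $l$-Lipschitz, and let $0<\delta<c_0/2$. Then
\begin{equation}\label{eq:shift}
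u\le\psi_++\delta\ \text{ in }B_1\quad\Longrightarrow\quad u\le\big(\psi+(1+l/c_0)\delta\big)_+\ \text{ in }B_{1/2}.
\end{equation}
Indeed, if $\psi(y)\le-l\delta/c_0$, then $u\le\delta$ in $B_{\delta/c_0}(y)$, so $u(y)=0$. At the remaining points the inequality is immediate.

Let $\cM$ be the set of pairs $(F,v)$ such that $F\in\cC$, $v$ is a globally Lipschitz minimizer of $J_F$ in $\R^d$, and $0\in\Gamma(v)$. We give it the topology of locally uniform convergence.

\begin{lemma}\label{lem:M}
There is a universal $M_0$ such that $|\nabla v|\le M_0$ for all $(F,v)\in\cM$. The set $\cM$ is compact.
\end{lemma}

\begin{proof}
Suppose that $M_k:=\|\nabla v_k\|_\infty\to\infty$ for some $(F_k,v_k)\in\cM$. Choose $x_k\in\{v_k>0\}$ with $|\nabla v_k(x_k)|\ge M_k/2$, and let $r_k:=\dist(x_k,\{v_k=0\})$. The functions $\tilde v_k:=M_k^{-1}(v_k)_{x_k,r_k}$ are $1$-Lipschitz, positive in $B_1$, and vanish somewhere on $\partial B_1$. They minimize $\int\tilde F_k(\nabla v)+\lambda_k\chi_{\{v>0\}}\dx$, where
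$$\lambda_k:=\frac1{M_kg_k(M_k)}\to0,\qquad\tilde F_k:=\lambda_kF_k(M_k\,\cdot)\in\cC .$$
As in Lemma~\ref{lem:compact}, a subsequence converges to a function $\tilde v\ge0$ that minimizes $\int\tilde F(\nabla v)\dx$ among competitors, for some $\tilde F\in\cC$. Truncation at zero does not increase this energy, so $\tilde v$ is a weak solution in $\R^d$. It vanishes at a point, hence $\tilde v\equiv0$ by (L2). But (L3) gives $|\nabla\tilde v(0)|\ge1/2$, a contradiction.

Compactness now follows from Lemmas~\ref{lem:compact} and~\ref{lem:nondeg}.
\end{proof}

\subsection{Comparison estimates}\label{sec:comp}
In this subsection we assume $e_d\in\Sigma_F$, and constants may depend on $M$. Set
$$b:=DF(e_d),\qquad H(\zeta):=F(e_d+\zeta)-F(e_d)-b\cdot\zeta .$$
Since $b\cdot e_d-F(e_d)=1$, we have $F(\xi)+1=H(\xi-e_d)+b\cdot\xi$. Therefore
\begin{equation}\label{eq:null}
J_F(v;B)=\int_{B\cap\{v>0\}}H(\nabla v-e_d)\dx+b\cdot\int_B\nabla v\dx .
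\end{equation}
The last term is the same for $v$ and for all its competitors. By \eqref{eq:breg}, $H(\zeta)\sim|\zeta|^2$ for bounded $\zeta$.

\begin{lemma}\label{lem:comp}
Let $u\in\cA_F(M,\sigma;B_1)$, with $\sigma$ small depending on $M$. Let $\phi$ be $l$-Lipschitz with $0<l\le1$, and set $P:=(x_d+\phi)_+$. Let $z$ be either $(u-P)_+$ or $(P-u)_+$, and assume that $z$ has compact support in $B_1$. Put $A:=\{z>0\}$ and $A':=A\cap\{P>0\}$. Then
\begin{equation}\label{eq:cacc}
\int_{A\cap\{u>0\}}|\nabla u-e_d|^2\dx\le C(l^2|A'|+\sigma).
\end{equation}
Moreover, in $B_{1/2}$ we have $u\le(x_d+\phi+\mu)_+$ in the first case and $u\ge(x_d+\phi-\mu)_+$ in the second, where
\begin{equation}\label{eq:mu}
\mu:=C\Big(l^d\int z\dx\Big)^{\frac1{d+1}}+C\sigma^{\frac1{2d+2}} .
\end{equation}
\end{lemma}

\begin{proof}
The competitor $u\wedge P$ in the first case, or $u\vee P$ in the second, equals $P$ on $A$ and $u$ elsewhere. By \eqref{eq:null},
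$$\int_{A\cap\{u>0\}}H(\nabla u-e_d)\dx\le\int_{A'}H(\nabla\phi)\dx+\sigma|B_1| .$$
This gives \eqref{eq:cacc}.

Let $S\subset A$ be the set where one of $u$ and $P$ vanishes. The gradient of $z$ is of order one on $S$, so we must bound $|S|$. Put
$$E:=\int_{A\cap\{u>0\}}|\nabla u-e_d|\dx .$$
In the two cases, the identity $\int\partial_dz\dx=0$ reads respectively
$$|S|=\int_{A'}\partial_d\phi\dx-\int_A(\partial_du-1)\dx,\qquad |S|=\int_{A\setminus S}(\partial_du-1)\dx-\int_{A'}\partial_d\phi\dx .$$
In both cases, therefore,
$$|S|\le E+l|A'|,\qquad\int|\nabla z|\dx\le E+l|A'|+|S|\le2(E+l|A'|).$$
By \eqref{eq:cacc} and H\"older's inequality, $E\le C|A|^{1/2}(l|A'|^{1/2}+\sqrt\sigma)$. Since $|A|\le|A'|+|S|\le2|A'|+E$, Young's inequality gives $|A|\le C(|A'|+\sigma)$. It follows that $\int|\nabla z|\dx\le C(l|A'|+\sqrt\sigma)$. The Sobolev inequality in $W^{1,1}$ now yields
\begin{equation}\label{eq:sob}
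\int z\dx\le C|A|^{1/d}\int|\nabla z|\dx\le C_1\big(l|A'|^{1+1/d}+\sqrt\sigma\big).
\end{equation}

For $t\ge0$, replace $\phi$ by $\phi+t$ in the first case and by $\phi-t$ in the second. Call the resulting objects $z_t$ and $A'_t$. Since $z_t\le z$, estimate \eqref{eq:sob} applies to each $z_t$. The function $a(t):=\int z_t\dx$ is Lipschitz and nonincreasing, with $a'(t)=-|A'_t|$ for a.e.\ $t$. As long as $a(t)>2C_1\sqrt\sigma$, \eqref{eq:sob} gives
$$-\big(a^{\frac1{d+1}}\big)'\ge c\,l^{-\frac d{d+1}} .$$
Hence $a(t_*)\le2C_1\sqrt\sigma$ for $t_*:=C(l^da(0))^{1/(d+1)}$.

The function $z_{t_*}$ is $(M+2)$-Lipschitz and compactly supported, so $z_{t_*}\le C\sigma^{1/(2d+2)}$. In the second case this is the claim, because $u\ge0$. In the first case the claim follows from \eqref{eq:shift}.
\end{proof}

\subsection{Regularity of flat free boundaries}\label{sec:flat}
Given $\xi\in\Sigma_F$, we say that $u$ is \emph{$(\xi,\e)$-flat in $B_r$} if
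$$(\xi\cdot x-\e r)_+\le u(x)\le(\xi\cdot x+\e r)_+\qquad\text{for all }x\in B_r .$$

\begin{proposition}[Improvement of flatness]\label{prop:iof}
There are universal constants $\rho\in(0,1/4]$ and $C$, and for each $M$ a number $\e_0>0$, with the following property. Let $u\in\cA_F(M,\sigma;B_1)$ be $(\xi,\e)$-flat in $B_1$, with
$$0\in\Gamma(u),\qquad 0<\e\le\e_0,\qquad\sigma\le\e^{2d+3}.$$
Then $u$ is $(\xi',\e/2)$-flat in $B_\rho$ for some $\xi'\in\Sigma_F$ with $|\xi'-\xi|\le C\e$.
\end{proposition}

\begin{proof}
The constants $\rho$ and $C$ are fixed in Step 4. It suffices to prove the conclusion along a subsequence of any sequence $(F_k,u_k,\xi_k,\e_k,\sigma_k)$ as in the statement with $\e_k\to0$. After a rotation, we replace $u_k$ by $u_k/|\xi_k|$ and $F_k$ by $F_k(|\xi_k|\,\cdot)$. This changes $\Lambda,M,\e_k,\sigma_k$ by universal factors. So we may assume $\xi_k=e_d$ and $\sigma_k\lesssim\e_k^{2d+3}$. Define
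$$w_k:=\frac{u_k-x_d}{\e_k}\quad\text{on }\{u_k>0\},\qquad f_k(\zeta):=\frac{H_k(\e_k\zeta)}{\e_k^2},$$
where $H_k$ is associated with $F_k$ as in Section~\ref{sec:comp}. By flatness, $|w_k|\le1$ and, within $B_1$,
$$\{x_d>\e_k\}\subset\{u_k>0\}\subset\{x_d>-\e_k\}.$$
Along a subsequence, $f_k\to f$ in $C^1_{\rm loc}(\R^d)$. The limit satisfies $Df(0)=0$ and $C^{-1}I\le D^2f\le CI$ with $C$ universal. By \eqref{eq:breg}, for bounded $\e_k|\zeta|$ we have
\begin{equation}\label{eq:fk}
f_k(\zeta)\sim|\zeta|^2,\qquad|Df_k(\zeta)|\lesssim|\zeta| .
\end{equation}

\smallskip
\noindent\emph{Step 1: energy bound.} Let $\chi\in C_c^\infty(B_1;[0,1])$ equal $1$ on $B_{3/4}$. Apply \eqref{eq:cacc} with $\phi=\e_k(1-2\chi)$ and $z=(u_k-P)_+$. In $B_{3/4}$ we have $u_k\ge P$, and $\nabla u_k=e_d$ a.e.\ on $B_{3/4}\cap\{u_k=P>0\}$. Hence
\begin{equation}\label{eq:H1}
\int_{B_{3/4}\cap\{u_k>0\}}|\nabla w_k|^2\dx\le C(M).
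\end{equation}
Along a subsequence, $w_k\to w$ weakly in $H^1_{\rm loc}(B^+_{3/4})$ and strongly in $L^2_{\rm loc}(B^+_{3/4})$. The limit satisfies $w\in H^1(B^+_{3/4})$ and $|w|\le1$.

\smallskip
\noindent\emph{Step 2: strong convergence.} Let $\chi\in C_c^\infty(B^+_{3/4};[0,1])$, and let $\tilde w$ be smooth with $\|\tilde w-w\|_{H^1(B^+_{3/4})}\le1$. For large $k$, the function $u_k+\e_k\chi(\tilde w-w_k)$ is a competitor with bounded gradient and with the same positivity set as $u_k$. We use \eqref{eq:null}, the convexity of $f_k$, \eqref{eq:fk} and \eqref{eq:H1}. They give
$$\int\chi\big(f_k(\nabla w_k)-f_k(\nabla\tilde w)\big)\dx\le C_\chi\|w_k-\tilde w\|_{L^2(\operatorname{supp}\chi)}+C\sigma_k\e_k^{-2}.$$
By \eqref{eq:breg}, the left-hand side is at least
$$\int\chi\,Df_k(\nabla\tilde w)\cdot\nabla(w_k-\tilde w)\dx+c\int\chi|\nabla(w_k-\tilde w)|^2\dx .$$
Consequently
$$\limsup_k\int\chi|\nabla(w_k-\tilde w)|^2\dx\le C_\chi\|w-\tilde w\|_{H^1(B^+_{3/4})}.$$
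Letting $\tilde w\to w$, we obtain $\nabla w_k\to\nabla w$ in $L^2_{\rm loc}(B^+_{3/4})$.

\smallskip
\noindent\emph{Step 3: the limit problem.} Let $\phi\in C_c^\infty(B_{3/4})$. The null Lagrangian in \eqref{eq:null} does not contribute to inner variations, so
$$\frac{\delta J_{F_k}(u_k)[\phi e_d]}{\e_k}=\int_{\{u_k>0\}}\e_kf_k(\nabla w_k)\,\partial_d\phi-\partial_du_k\,Df_k(\nabla w_k)\cdot\nabla\phi\dx .$$
The left-hand side tends to zero by \eqref{eq:stat}. The integral of the first term on the right is $O(\e_k)$ by \eqref{eq:fk} and \eqref{eq:H1}. For the same reason, the region $\{x_d<\delta\}$ contributes at most $C(\delta+\e_k)^{1/2}$ to the second term. On $\{x_d\ge\delta\}$ we pass to the limit by Step 2, since $\partial_du_k$ is bounded and tends to $1$ in measure. Letting $\delta\to0$ gives
$$\int_{B^+_{3/4}}Df(\nabla w)\cdot\nabla\phi\dx=0\qquad\text{for all }\phi\in C_c^\infty(B_{3/4}).$$
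By Lemma~\ref{lem:conormal}, $w$ is universally bounded in $C^{1,\alpha_0}(\overline{B^+_{1/2}})$, and
\begin{equation}\label{eq:bc}
\partial_df(\zeta_0)=0,\qquad\text{where }\zeta_0:=\nabla w(0).
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.} Let $\ell(x):=w(0)+\zeta_0\cdot x$. There is a universal $C_2$ such that
$$|w-\ell|\le\tau:=C_2\rho^{1+\alpha_0}\qquad\text{in }B^+_{2\rho}.$$
Fix $\rho\le1/4$ so that $5\tau\le\rho/2$. Choose a smooth bounded function $\psi\ge0$ that vanishes in $B_\rho$ and exceeds $1+\|\ell\|_{L^\infty(B_1)}$ outside $B_{2\rho}$. Set
$$\phi_k^\pm:=\e_k(\ell\pm\tau\pm\psi),\qquad z_k^+:=\big(u_k-(x_d+\phi_k^+)_+\big)_+,\qquad z_k^-:=\big((x_d+\phi_k^-)_+-u_k\big)_+ .$$
By flatness, the functions $z_k^\pm$ are supported in $\overline{B_{2\rho}}\cap\{x_d\ge-C\e_k\}$ and are bounded by $C\e_k$. For each $\delta>0$, the $L^2$ convergence of $w_k$ gives $z_k^\pm/\e_k\to0$ in $L^1(\{x_d>\delta\})$. Therefore $\int z_k^\pm\dx=o(\e_k)$.

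Apply Lemma~\ref{lem:comp} with $l=C\e_k$. The shift in \eqref{eq:mu} is $o(\e_k)$, so for large $k$
$$\big(x_d+\e_k(\ell-2\tau)\big)_+\le u_k\le\big(x_d+\e_k(\ell+2\tau)\big)_+\qquad\text{in }B_\rho .$$
Since $0\in\Gamma(u_k)$, this forces $|\ell(0)|\le2\tau$.

It remains to correct the slope. By \eqref{eq:bc},
$$G_{F_k}(e_d+\e_k\zeta_0)-1=\e_kDf_k(\zeta_0)\cdot(e_d+\e_k\zeta_0)-\e_k^2f_k(\zeta_0)=o(\e_k).$$
By \eqref{eq:G} there is $\xi_k'\in\Sigma_{F_k}$ with $\xi_k'=e_d+\e_k\zeta_0+o(\e_k)$. For large $k$, $u_k$ is then $(\xi_k',5\tau\e_k/\rho)$-flat in $B_\rho$. Since $5\tau/\rho\le1/2$ and $|\zeta_0|$ is universally bounded, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:epsreg}
Given $\gamma>0$, there is $\alpha>0$, depending only on $\gamma$ and universal quantities, with the following property. For all $M$ and $\bar\e>0$ there is $\e_1>0$ such that, if $0\in\Gamma(u)$,
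$$u\in\cA_F(M,\e_1r^\gamma;B_r)\ \text{ for all }r\le1,\qquad|u-(\xi\cdot x)_+|\le\e_1\ \text{ in }B_1,\qquad\dist(\xi,\Sigma_F)\le\e_1,$$
then there is $\xi_0\in\Sigma_F$ with $|\xi_0-\xi|\le\bar\e$ such that $u$ is $(\xi_0,\bar\e r^\alpha)$-flat in $B_r$ for every $r\le1/2$. In particular, $0$ is a regular point.
\end{proposition}

\begin{proof}
Choose $\alpha$ with $\rho^\alpha\ge1/2$ and $(2d+3)\alpha\le\gamma$. Let $\e\le\e_0$ be a small multiple of $\bar\e$, and take $\e_1$ much smaller than $\e^{2d+3}$. By \eqref{eq:shift}, $u$ is $(\xi^0,\e)$-flat in $B_{1/2}$ for some $\xi^0\in\Sigma_F$ with $|\xi^0-\xi|\le\e_1$.

We have $\e_1\rho^{j\gamma}\le(\e\rho^{j\alpha})^{2d+3}$ for all $j\ge0$. So Proposition~\ref{prop:iof} applies inductively. It shows that $u$ is $(\xi^j,\e\rho^{j\alpha})$-flat in $B_{\rho^j/2}$, with $|\xi^{j+1}-\xi^j|\le C\e\rho^{j\alpha}$. Take $\xi_0:=\lim_j\xi^j$.
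\end{proof}

\begin{lemma}\label{lem:usc}
Let $(F_k,u_k)$ be a sequence of one of the following two kinds:
\begin{enumerate}[\rm(a)]
\item $(F_k,u_k)\in\cM$;
\item $F_k=F(x_k,\cdot)$ and $u_k=u_{x_k,r_k}$, where $u$ is as in Theorem~\ref{T2}, $r_k\to0$, and the points $x_k\in\Gamma(u)$ stay in a compact subset of $\Omega$.
\end{enumerate}
Then a subsequence converges to some $(F_\infty,v)\in\cM$, and limits of points of $\Gamma(u_k)$ belong to $\Gamma(v)$.

If $y$ is a regular point of $v$, there is a neighborhood of $y$ in which, for all large $k$, the set $\Gamma(u_k)$ consists of regular points and is a $C^{1,\alpha}$ graph with slope at most $1$. We have $u_k>0$ on one side of this graph and $u_k=0$ on the other. In particular, limits of singular points are singular.
\end{lemma}

\begin{proof}
Attach to each point $y'$ the integrand $F_{k,y'}:=F_k$ in case (a), and $F_{k,y'}:=F(x_k+r_ky',\cdot)$ in case (b). By Lemmas~\ref{lem:freeze} and~\ref{lem:M}, for bounded $y'$ and $r$ and for large $k$,
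$$u_k\in\cA_{F_{k,y'}}(M,\sigma_kr^\gamma;B_r(y')),\qquad\text{with }\sigma_k\to0 .$$
Along a subsequence, $F_{k,y'}\to F_\infty$ locally uniformly in $y'$. The first assertions follow from Lemmas~\ref{lem:compact} and~\ref{lem:nondeg}.

Let $y$ be regular for $v$. Fix a small universal $\bar\e$, and choose $r$ so that $|v_{y,r}-(\xi\cdot x)_+|\le\e_1/2$ in $B_2$, with $\xi\in\Sigma_{F_\infty}$. For large $k$, Proposition~\ref{prop:epsreg} applies to $(u_k)_{y',r}$ at every $y'\in\Gamma(u_k)$ in a fixed small neighborhood of $y$. It yields vectors $\xi_{y'}$ with $|\xi_{y'}-\xi|\le\bar\e$.

Near each such $y'$, the function $u_k$ is positive in the cone with vertex $y'$, axis $\xi$ and half-opening $\pi/4$, and it vanishes in the opposite cone. So $\Gamma(u_k)$ is a graph in the direction $\xi$, with slope at most $1$, and it separates the two phases. Comparing the flatness estimates at $y'$ and $y''$ at the scale $2|y'-y''|$ gives $|\xi_{y'}-\xi_{y''}|\le C|y'-y''|^\alpha$. Hence the graph is $C^{1,\alpha}$.
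\end{proof}

\subsection{The singular set of entire minimizers}\label{sec:sing}
We write $v_h:=v(\cdot-h)$. The first lemma characterizes half-space solutions.

\begin{lemma}\label{lem:rigid}
Let $(F,v)\in\cM$. If $v\vee v_h$ is a minimizer for every $h\in\R^d$, then $v=(\xi\cdot x)_+$ for some $\xi\in\Sigma_F$.
\end{lemma}

\begin{proof}
Suppose that $v(x)=v(y)>0$, and let $h=x-y$. By (L3), the functions $v$, $v_h$ and $v\vee v_h$ are $C^1$ near $x$. The third touches the first two from above at $x$. Hence
\begin{equation}\label{eq:level}
v(x)=v(y)>0\quad\Longrightarrow\quad\nabla v(x)=\nabla v(y).
\end{equation}

Choose $x_1$ with $v(x_1)>0$ and $\xi:=\nabla v(x_1)\ne0$. By \eqref{eq:level}, the level set through $x_1$ is a closed $C^1$ hypersurface with constant normal. It therefore contains the hyperplane through $x_1$ orthogonal to $\xi$. The same argument applies at nearby points, and hyperplanes lying in different level sets are parallel. So $v$ is a function of $\xi\cdot x$ in a slab around $x_1$. The equation and the strict convexity of $F$ force $v$ to be affine in this slab.

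The argument can be repeated at a boundary hyperplane of the slab as long as $v$ is positive there. Thus $v=\xi\cdot x+c$ on the whole half-space $\{\xi\cdot x+c>0\}$. On this half-space $v$ takes every positive value, so \eqref{eq:level} gives $\nabla v=\xi$ throughout $\{v>0\}$. Every component of $\{v>0\}$ is then a half-space with inner normal $\xi/|\xi|$, and there can be only one.

Since $0\in\Gamma(v)$, we have $c=0$. Finally, $\xi\in\Sigma_F$ by the remark after Lemma~\ref{lem:inner}.
\end{proof}

By Lemma~\ref{lem:compact}, the map $h\mapsto\cD_F(v\vee v_h;B)$ is lower semicontinuous, and in particular measurable.

\begin{lemma}\label{lem:gap}
There is a universal $R\ge1$ such that, for all $(F,v)\in\cM$, $y\in\Sing(v)$ and $r>0$,
$$\int_{B_{Rr}}\cD_F\big(v\vee v_h;B_{Rr}(y)\big)\,\mathrm dh\ge\frac{r^{2d}}R .$$
\end{lemma}

\begin{proof}
By scaling we may take $y=0$ and $r=1$. Suppose that the inequality fails for $R=k$ and some $(F_k,v^k)\in\cM$, for every $k$. By Lemma~\ref{lem:usc}, a subsequence converges to $(F,v)\in\cM$ with $0\in\Sing(v)$.

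Fix a ball $B$. By \eqref{eq:super}, Lemma~\ref{lem:compact} and Fatou's lemma, $\cD_F(v\vee v_h;B)=0$ for a.e.\ $h$. By lower semicontinuity this holds for every $h$. Lemma~\ref{lem:rigid} shows that $v$ is a half-space solution, which contradicts $0\in\Sing(v)$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $(F,v)\in\cM$ and $S:=\Sing(v)\cap\overline{B_1}$. Let $n(r)$ be the largest number of disjoint balls of radius $Rr$ centered in $S$. Then
$$\lim_{r\to0}r^{d-2}n(r)=0 .$$
In particular, $\Sing(v)=\emptyset$ if $d=2$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a Lipschitz function, compactly supported in $B_3$ and equal to $1$ in a neighborhood of $S$. For small $h$, set $v^h:=v\circ(\mathrm{id}+\zeta h)^{-1}$. The inner variation of $v$ vanishes by \eqref{eq:stat}. So \eqref{eq:inner} and Lemma~\ref{lem:M} give
$$J_F(v^h;B_3)-J_F(v;B_3)\le C|h|^2\int|\nabla\zeta|^2\dx ,$$
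with $C$ universal. On $B_3$ we also have
$$J_F(v\vee v^h)+J_F(v\wedge v^h)=J_F(v)+J_F(v^h),\qquad J_F(v\wedge v^h)\ge J_F(v).$$
The functions $v$ and $v\vee v^h$ have the same competitors in $B_3$, and $v$ is a minimizer. Therefore
\begin{equation}\label{eq:cost}
\cD_F(v\vee v^h;B_3)=J_F(v\vee v^h;B_3)-J_F(v;B_3)\le C|h|^2\int|\nabla\zeta|^2\dx .
\end{equation}

Take $n(r)$ disjoint balls $B_{Rr}(y_i)$ with $y_i\in S$. If $r$ is small and $|h|\le Rr$, then $v^h=v_h$ on each of them. Apply \eqref{eq:super} and \eqref{eq:cost}, integrate over $h\in B_{Rr}$, and use Lemma~\ref{lem:gap}. We obtain $n(r)r^{2d}\le Cr^{d+2}\int|\nabla\zeta|^2\dx$, and so
\begin{equation}\label{eq:cap}
\limsup_{r\to0}r^{d-2}n(r)\le C\int|\nabla\zeta|^2\dx .
\end{equation}

Any fixed choice of $\zeta$ shows that $|\{\dist(\cdot,S)<r\}|\le C'r^2$ for small $r$. We now feed this information back into \eqref{eq:cap}. For small $\tau$, let $\zeta$ equal $1$ where $\dist(x,S)\le\tau^2$, equal $0$ where $\dist(x,S)\ge\tau$, and be affine in $\log\dist(x,S)$ in between. Summing over dyadic shells gives
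$$\int|\nabla\zeta|^2\dx\le\frac{C''}{\log(1/\tau)} .$$
Letting $\tau\to0$ in \eqref{eq:cap} proves the claim. If $d=2$, the integer $n(r)$ tends to zero, so $S$ is empty. By scaling, $\Sing(v)$ is empty.
\end{proof}

\subsection{Proof of the main results}\label{sec:proof}
The next lemma transfers Proposition~\ref{prop:count} to almost minimizers and improves the exponent.

\begin{lemma}\label{lem:cover}
Let $d\ge3$. There are universal $\eta\in(0,1)$ and $\tau\in(0,1/4]$ with the following property, where $s:=d-2-\eta$. Let $u$ be as in Theorem~\ref{T2} and let $K\subset\Omega$ be compact. There are $r_0>0$ and $C$ such that, for all $x_0\in\Gamma(u)\cap K$ and $r\le r_0$, one can find finitely many balls $B_{r_i}(x_i)$ with
$$x_i\in\Gamma(u)\cap\overline{B_r(x_0)},\qquad\tau r\le r_i\le\frac r4,\qquad\sum_ir_i^s\le\frac12r^s .$$
The part of $\Gamma(u)\cap\overline{B_r(x_0)}$ outside these balls consists of regular points and has $\cH^{d-1}$-measure at most $Cr^{d-1}$.
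\end{lemma}

\begin{proof}
Let $(F,v)\in\cM$. By Proposition~\ref{prop:count}, the set $\Sing(v)\cap\overline{B_1}$ can be covered by $n$ open balls of a common radius $t\le1/8$, with $n(2t)^{d-2}\le1/4$. By Lemma~\ref{lem:usc}, the same balls cover the singular set in $\overline{B_1}$ for all pairs in a neighborhood of $(F,v)$. Since $\cM$ is compact, finitely many such families of balls suffice for all of $\cM$. Choose $\eta$ and $\tau$ so that $n(2t)^s\le1/2$ and $2t\ge\tau$ for each of these families.

Suppose that the assertion fails at points $x_k\in\Gamma(u)\cap K$ and radii $\rho_k\to0$, with $C=k$. By Lemma~\ref{lem:usc}, a subsequence of $u_k:=u_{x_k,\rho_k}$ converges to some $v$ with $(F_\infty,v)\in\cM$. Let $U$ be the union of one of our families that covers $\Sing(v)\cap\overline{B_1}$.

The compact set $\Gamma(v)\cap\overline{B_1}\setminus U$ consists of regular points, and the points of $\Gamma(u_k)\cap\overline{B_1}\setminus U$ can accumulate only on it. Cover it by finitely many of the neighborhoods given by Lemma~\ref{lem:usc}. For large $k$, the set $\Gamma(u_k)\cap\overline{B_1}\setminus U$ then consists of regular points, and its $\cH^{d-1}$-measure is bounded independently of $k$.

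Discard the balls of the family that miss $\Gamma(u_k)\cap\overline{B_1}$. Recenter the others on this set and double their radii. After scaling back, these balls have all the required properties, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $y$ be a regular point of $u$. The rescalings $u_{y,r}$ converge to a half-space solution. Lemma~\ref{lem:usc} shows that near $y$ the free boundary is a $C^{1,\alpha}$ graph of regular points which separates the phases. Proposition~\ref{prop:epsreg} gives the expansion at $y$. Hence $\Sing(u)$ is relatively closed and (i) holds.

If $y\in\Sing(u)$, Lemma~\ref{lem:usc} shows that every blow-up at $y$ is an entire minimizer that is singular at the origin. For $d=2$ this contradicts Proposition~\ref{prop:count}. So (ii) holds for $d=2$, and (iii) then follows from (i).

Let $d\ge3$ and let $K\subset\Omega$ be compact. Apply Lemma~\ref{lem:cover} on a compact neighborhood $K'$ of $K$, and cover $\Gamma(u)\cap K$ by finitely many balls of a small radius $r_1\le r_0$ centered on this set. Apply the lemma to each ball, then to each new ball, and so on. All centers stay within distance $2r_1$ of $K$, hence in $K'$. The balls of the $j$-th generation cover $\Sing(u)\cap K$, and their radii satisfy
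$$\sum_ir_i^s\le C2^{-j}.$$
Hence the set of points covered at every generation is $\cH^s$-null, and it contains $\Sing(u)\cap K$. The part of $\Gamma(u)\cap K$ left out in passing from the $j$-th generation to the next has $\cH^{d-1}$-measure at most $C\sum_ir_i^{d-1}\le C2^{-j}$. Summing over $j$ gives (iii).

Finally, given $r<r_1$, stop subdividing a ball as soon as its radius is at most $r$. The final balls cover $\Sing(u)\cap K$, have radii in $[\tau r,r]$, and satisfy $\sum_ir_i^s\le C$. So there are at most $Cr^{-s}$ of them. The $r$-neighborhood of $\Sing(u)\cap K$ therefore has measure at most $Cr^{d-s}=Cr^{2+\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \cite[Theorem~1.1]{LSSV}, under our assumptions $u$ is locally Lipschitz. The statement is local, so it suffices to verify the hypotheses of Theorem~\ref{T2} near a given point $x_0$.

We first check \eqref{eq:holder}. By (A0), (inc) and (dec),
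$$p\varphi\le t\varphi_t\le q\varphi,\qquad\min\{t^p,t^q\}\lesssim\varphi(x,t)\lesssim\max\{t^p,t^q\}.$$
Consider a small ball $B_r\subset\Omega$ and distinguish three cases.
\begin{itemize}
\item If $\varphi^-(t)<\omega(r)$, then $\varphi^+(t)\le C\omega(r)^{p/q}$.
\item If $\omega(r)\le\varphi^-(t)\le|B_r|^{-1}$, then (VA1) gives $\varphi^+(t)-\varphi^-(t)\le C\omega(r)(1+t)^q$.
\item If $\varphi^-(t)>|B_r|^{-1}$, then $(1+t)^q\ge cr^{-d}$, and so $\varphi^+(t)\le Cr^d(1+t)^{2q}$.
\end{itemize}
By \eqref{eq:omega}, for $x,y$ near $x_0$ we conclude that
$$|\varphi(x,t)-\varphi(y,t)|\le C|x-y|^{\theta p/q}(1+t)^{2q}.$$

Now choose $a>0$ with $\varphi(x_0,a)=\lambda$, and set $F(x,\xi):=\lambda^{-1}\varphi(x,a|\xi|)$. Then $u/a$ is an almost minimizer of $\int F(x,\nabla v)+\chi_{\{v>0\}}\dx$. By (inc) and (dec), $\varphi_t(x,\cdot)$ is locally Lipschitz on $(0,\infty)$, with
$$(p-1)\varphi_t\le t\varphi_{tt}\le(q-1)\varphi_t\qquad\text{for a.e. }t .$$
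For $x$ near $x_0$ we have $p/2\le a\varphi_t(x,a)/\lambda\le2q$. Hence $F(x,\cdot)\in\cC$, with $g(t)=\varphi_t(x,at)/\varphi_t(x,a)$ and with $\Lambda$ depending only on $p$ and $q$. Theorem~\ref{T2} applies. The condition $\xi_y/a\in\Sigma_{F(y,\cdot)}$ is the free boundary condition stated in (i).
\end{proof}

\appendix
\section{}\label{app}
The following estimate is classical for smooth integrands. We include a proof because $D^2f$ is only bounded and measurable.

\begin{lemma}\label{lem:conormal}
Let $f\in C^{1,1}(\R^d)$ satisfy $Df(0)=0$ and $\nu^{-1}I\le D^2f\le\nu I$ a.e. Let $w\in H^1(B^+_{3/4})$ satisfy $|w|\le1$ and
$$\int_{B^+_{3/4}}Df(\nabla w)\cdot\nabla\phi\dx=0\qquad\text{for all }\phi\in C_c^\infty(B_{3/4}).$$
Then $\|w\|_{C^{1,\alpha_0}(\overline{B^+_{1/2}})}\le C$, where $\alpha_0>0$ and $C$ depend only on $d$ and $\nu$. Moreover, $\partial_df(\nabla w)=0$ on $B_{1/2}\cap\{x_d=0\}$.
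\end{lemma}

\begin{proof}
The Caccioppoli inequality bounds $\nabla w$ in $L^2(B^+_{0.7})$. Each difference quotient of $w$ in a direction $e_i$ with $i<d$ solves a linear conormal problem with bounded, measurable, uniformly elliptic coefficients. After even reflection it solves an interior equation of the same type. De Giorgi's theorem \cite[Chapter~8]{GT} and the Caccioppoli inequality give
\begin{equation}\label{eq:morrey}
\sum_{i<d}\int_{B_r(x)\cap\{x_d>0\}}|\nabla\partial_iw|^2\le Cr^{d-2+2\alpha_0}\qquad\text{for }x\in\overline{B^+_{0.6}},\ r\le\frac1{100}.
\end{equation}

Let $\psi:=\partial_df(\nabla w)$. Since $Df$ is Lipschitz, $|\partial_i[Df(\nabla w)]|\le\nu|\nabla\partial_iw|$ for $i<d$. The equation gives
$$\partial_d\psi=-\sum_{i<d}\partial_i[\partial_if(\nabla w)] .$$
Therefore $\nabla\psi$ also satisfies the bound \eqref{eq:morrey}. By Morrey's lemma, $\partial_1w,\dots,\partial_{d-1}w$ and $\psi$ are bounded in $C^{\alpha_0}(\overline{B^+_{1/2}})$. The map
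$$\zeta\mapsto(\zeta_1,\dots,\zeta_{d-1},\partial_df(\zeta))$$
is bi-Lipschitz, so the same bound holds for $\nabla w$. The boundary condition follows from the weak formulation by integration by parts.
\end{proof}

\end{document}
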